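\documentclass[12pt,twoside]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\title{\bf Albert algebras with prescribed invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent
\it Serre asked which cohomology classes occur as the invariants $f_3,f_5,g_3$ of an Albert algebra. Over a field of characteristic different from $2$ and $3$, we attach a group $\mathbf G(f,g)$ of type $E_8$ to a symbol $f$ modulo $2$ and a symbol $g$ modulo $3$, both of degree $3$. We prove that there is an Albert algebra with $f_3=f$ and $g_3=g$ if and only if $\mathbf G(f,g)$ is isotropic. The algebras in question are then the isotopes of a single one, which parametrizes the image of the three invariants. This condition cannot be expressed by identities in Galois cohomology. It obeys a Hasse principle over semi-global fields, but not over function fields of complex threefolds.
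\end{abstract}

\section{\bf Introduction}
This paper is about the existence of Albert algebras with given cohomological invariants. Throughout, $k$ is a field of characteristic different from $2$ and $3$.

Albert division algebras over $k$, taken up to isotopy, correspond to simple groups with Tits index $E_{8,2}^{78}$ and to the exceptional Moufang hexagons (\cite{T3}, \cite{TW}). Thakur \cite{Th} and Alsaody, Chernousov and Pianzola \cite{ACP} proved the Tits--Weiss conjecture and the Kneser--Tits conjecture for these groups. So the rational points of each such group are well understood. We ask instead which groups of this index exist over a given field.

Serre and Rost (\cite{Se}, \cite{Ro}) associated to an Albert algebra $A$ three classes
$$f_3(A)\in H^3(k,\Z/2),\qquad f_5(A)\in H^5(k,\Z/2),\qquad g_3(A)\in H^3(k,\Z/3).$$
Serre asked whether they determine $A$, and which triples occur (\cite{Se}, \S9; see also \cite{P2}). We address the second question. Each prime on its own is understood: the three classes are symbols, $f_3$ divides $f_5$, and nothing more is required if $f_3=0$ or $g_3=0$. The difficulty is the interaction between the two primes. Petersson's description of Albert division algebras over complete fields \cite{P1} shows that not every pair of symbols occurs. On the other hand, every pair occurs over a quadratic extension and also over a cubic extension. Methods that work one prime at a time therefore cannot decide the question.

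Let $C$ be the octonion algebra with invariant $f$, and let $J$ be a first Tits construction with $g_3(J)=g$. From $C$ and $J$, the construction of \cite{T1} produces a group $\mathbf G(f,g)$ of type $E_8$. It exists for every pair of symbols. Our Main theorem says that \emph{the pair $(f,g)$ comes from an Albert algebra exactly when $\mathbf G(f,g)$ is isotropic}. Thus the pairs that occur are detected by rational points on an explicit flag variety. In \S4 we deduce a description of the image of $(f_3,f_5,g_3)$ and show that this image is not cut out by cohomological identities. In \S5 we study local-global principles.

The main step is an isomorphism between two different Tits constructions (Proposition \ref{exchange}). It moves the octonion algebra out of an Albert division algebra and into the other factor of $G_2\times F_4\subset E_8$. We join the two sides by a family over the affine line. The family degenerates only at points where the Albert algebra is reduced, and there a calculation with quadratic forms shows that the group of type $E_8$ does not degenerate. The theorem of Raghunathan and Ramanathan \cite{RR} then makes the family constant. This way of using \cite{RR} is familiar from the work of Gille \cite{G}, and it also appears in \cite{Ce}.

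The Tits indices of groups of type $E_8$ after extensions of degree prime to $3$ are described in \cite{GPS}. The Tits construction of type $E_8$ is studied in \cite{GS}, and isotropy questions for other Tits constructions in \cite{GPe} and \cite{GHZ}. The uniqueness of $J$ is the main result of \cite{CLP}. The example in \S5 adapts Gabber's degeneration argument in \cite{CT}.

\vskip1mm\noindent
{\bf Remark.} Our answer to Serre's question is complete for the pair $(f_3,g_3)$. For $f_5$ it falls short of a criterion of the same kind: we only parametrize the possible values. We do not treat characteristics $2$ and $3$, nor Serre's first question beyond isotopy.

\section{\bf Preliminaries}
We collect the known results that we use. General references are \cite{KMRT} (\S19 and \S\S37--40), \cite{GMS} and \cite{GPR}.

\vskip1mm\noindent
{\bf (a) Unitary involutions.} Let $K$ be a quadratic \'etale $k$-algebra with norm form $n_K$ and conjugation $x\mapsto\bar x$. Let $B$ be a central simple $K$-algebra of degree $3$ with reduced norm $N$ and a unitary involution $\sigma$. Write $H(B,\sigma)$ for the Jordan algebra of symmetric elements. The unitary involutions of $B$ are the maps $\sigma_u:x\mapsto u\sigma(x)u^{-1}$ with $u\in H(B,\sigma)$ invertible. The conjugacy class of $\sigma_u$ does not change if $u$ is multiplied by a scalar in $k^\times$ or replaced by $wu\sigma(w)$ with $w\in B^\times$.

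There is a $3$-fold Pfister form $\pi(\sigma)$ attached to $\sigma$, compatibly with field extensions \cite{HKRT}. If $B$ is split and $\sigma$ is adjoint to the hermitian form $\la a,b,c\ra$, then
\begin{equation}\label{pi}
\pi(\sigma)=n_K\otimes\la1,bc\ra\otimes\la1,ab\ra .
\end{equation}
In that case $\pi(\sigma)$ is hyperbolic if and only if the hermitian form is isotropic. In general, $\sigma$ is called \emph{distinguished} if $\pi(\sigma)$ is hyperbolic. Every $B$ as above has a distinguished unitary involution \cite{HKRT}.

\vskip1mm\noindent
{\bf (b) Albert algebras.} Let $u\in H(B,\sigma)$ and $\mu\in K^\times$ satisfy $N(u)=\mu\bar\mu$. The second Tits construction $J(B,\sigma,u,\mu)$ is an Albert algebra containing $H(B,\sigma)$, and every Albert algebra has this form. The construction also makes sense over rings. For $w\in B^\times$ and invertible $v\in H(B,\sigma)$ we have
\begin{align}
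J(B,\sigma,u,\mu)&\cong J(B,\sigma,wu\sigma(w),N(w)\mu),\label{move}\\
J(B,\sigma,u,\mu)^{(v)}&\cong J(B,\sigma_v,uv^\#,N(v)\mu),\label{isotope}
\end{align}
where the superscript denotes the $v$-isotope. Taking $w=\mu^{-1}u$ in (\ref{move}), we can always arrange that $N(u)=1=\mu\bar\mu$.

An Albert algebra that is not a division algebra is \emph{reduced}. It is then a hermitian matrix algebra $H_3(C,\Gamma)$ over an octonion algebra $C$. Two reduced algebras are isotopic if and only if they have the same $C$. Such an algebra contains a nonzero nilpotent element if and only if it is isomorphic to $H_3(C,\la1,-1,1\ra)$.

\vskip1mm\noindent
{\bf (c) Invariants.} The Arason invariant of the norm form $n_C$ gives a bijection $C\mapsto f_3(C)$ from octonion algebras to symbols in $H^3(k,\Z/2)$. A \emph{symbol} in $H^3(k,\Z/3)$ is a class $[D]\cup(\lambda)$ with $D$ central simple of degree $3$ and $\lambda\in k^\times$. These symbols are exactly the invariants $g_3$ of the first Tits constructions $J(D,\lambda)$. We use the following facts.
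\begin{itemize}
\item[(I1)] $f_3(J(B,\sigma,u,\mu))$ is the Arason invariant of $\pi(\sigma_u)$, and $f_3(H_3(C,\Gamma))=f_3(C)$.
\item[(I2)] $A$ is a first Tits construction if and only if $f_3(A)=0$. It is a division algebra if and only if $g_3(A)\neq0$. It is split if both invariants vanish.
\item[(I3)] If $K$ is a field, then $J(B,\sigma,u,\mu)_K\cong J(B,\mu)$. So $g_3(J(B,\sigma,u,\mu))$ does not depend on $\sigma$ and $u$.
\item[(I4)] The bilinear trace form $T_A$ has determinant $1$. It determines, and is determined by, $f_3(A)$ and $f_5(A)$. Every pair $(f,\,f\cup(a)\cup(b))$, with $f$ a symbol, occurs for a reduced algebra.
\item[(I5)] Two first Tits constructions with the same $g_3$ are isomorphic \cite{CLP}.
\end{itemize}

\vskip1mm\noindent
{\bf (d) The Tits construction of type $E_8$.} We write $G_2,F_4,E_8$ for the split groups, and identify $H^1(k,E_8)$ with the set of isomorphism classes of groups of type $E_8$. The inclusion $G_2\times F_4\subset E_8$ sends an octonion algebra $C$ and an Albert algebra $A$ to a group $\mathbf T(C,A)$. Its Lie algebra is
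$$\mathrm{Der}(C)\oplus (C^0\otimes A^0)\oplus\mathrm{Der}(A),$$
where the superscript $0$ denotes the elements of trace zero. Its Rost invariant is (see \cite{GS}, \S2)
\begin{equation}\label{rost}
r(\mathbf T(C,A))=f_3(C)+f_3(A)+g_3(A).
\end{equation}
We denote the split octonion algebra by $C_s$.

The semisimple anisotropic kernel of an isotropic group of type $E_8$ is trivial or of type $D_4,D_6,D_7,E_6$ or $E_7$ \cite{T2}. If $M$ is a Levi subgroup of a parabolic subgroup $P\subset E_8$, then $H^1(k,M)\to H^1(k,E_8)$ is injective. Its image consists of the groups having a parabolic subgroup of the type of $P$. We say that a group has \emph{an $E_6$-parabolic} if it has a parabolic $k$-subgroup whose Levi subgroups are of type $E_6$.

\vskip1mm\noindent
{\bf (e) Torsors over the affine line.} Let $k_s$ be a separable closure of $k$. By \cite{RR}, a torsor over $\mathbb A^1_k$ under a connected reductive $k$-group is pulled back from $k$ if it becomes trivial over $\mathbb A^1_{k_s}$.

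\vskip2mm\noindent
For symbols $f\in H^3(k,\Z/2)$ and $g\in H^3(k,\Z/3)$, put
$$\mathbf G(f,g)=\mathbf T(C,J),$$
where $f_3(C)=f$ and $J$ is a first Tits construction with $g_3(J)=g$. By (I5) this group depends only on $f$ and $g$. We call $(f,g)$ \emph{realizable} if some Albert algebra $A$ has $f_3(A)=f$ and $g_3(A)=g$. We can now state our result.

\vskip1mm\noindent
{\bf Theorem.} (Theorem \ref{main}) \emph{The pair $(f,g)$ is realizable if and only if $\mathbf G(f,g)$ is isotropic. The Albert algebras realizing it then form one isotopy class.}

\section{\bf Isotropy results}
We begin with two families of isotropic Tits constructions. Both lemmas are essentially known (see \cite{T3}, \cite{GS}), and we prove them in the form that we need.

\begin{lemma}\label{levi}
The map $A\mapsto\mathbf T(C_s,A)$ induces a bijection from the isotopy classes of Albert algebras to the groups of type $E_8$ that have an $E_6$-parabolic.
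\end{lemma}
\begin{proof}
The centralizer $M$ in $E_8$ of a split maximal torus of $G_2$ is a Levi subgroup of type $E_6$ containing $F_4$. It acts on a $27$-dimensional weight space of this torus. This gives a central extension
$$1\to\mathbb G_m\to M\to\mathbf{Str}\to1,$$
where $\mathbf{Str}$ is the structure group of the split Albert algebra. The map $M\to\mathbf{Str}$ restricts to the standard inclusion on $F_4$.

By Hilbert's Theorem 90, $H^1(k,M)\to H^1(k,\mathbf{Str})$ is injective. The map $H^1(k,F_4)\to H^1(k,\mathbf{Str})$ is surjective, and its fibres are the isotopy classes. Hence the same is true of $H^1(k,F_4)\to H^1(k,M)$. Now apply \S2(d).
\end{proof}

By (\ref{rost}), this also recovers the fact that $f_3$ and $g_3$ are isotopy invariants.

\begin{lemma}\label{two}
Let $C,C'$ be octonion algebras and $A'=H_3(C',\la1,-1,1\ra)$. The group $\mathbf T(C,A')$ depends only on the Witt class of $n_C\perp-n_{C'}$ up to a scalar factor. If $C'$ is split, then it has an $E_6$-parabolic.
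\end{lemma}
\begin{proof}
The algebra $A'$ is the twist of the split Albert algebra by $C'$ through a subgroup $G_2\subset F_4$. This subgroup commutes with $SO(\la1,-1,1\ra)$, and hence with a split torus $S$ of rank one. So our class comes from $G_2\times G_2\subset M$, where $M$ is the centralizer of $S$ in $E_8$.

The weights $0,\pm1,\pm2$ of $S$ on the Lie algebra of $E_8$ have multiplicities $92,64,14$. Thus $M$ is a Levi subgroup of type $D_7$, and it acts on the space of weight $2$ by similitudes of a hyperbolic quadratic form. As a module for $G_2\times G_2$, this space is the sum of the $7$-dimensional modules of the two factors. The form is therefore $an^0\perp bn^0$, where $n^0$ is the norm on $C_s^0$. Its determinant shows that $b=-a$ up to squares.

It follows that the image of our class in $H^1(k,PGO_{14}^+)$ is given by the form
$$q=n_C|_{C^0}\perp-n_{C'}|_{C'^0},$$
and depends only on the similarity class of $q$. The kernel of $M\to PGO^+_{14}$ is a central $\mathbb G_m$, so this image determines the class in $H^1(k,M)$. Since $q$ is Witt equivalent to $n_C\perp-n_{C'}$, the first assertion follows.

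If $C'$ is split, then $q$ is Witt equivalent to $n_C$. The anisotropic kernel is then trivial or of type $D_4$, and in either case there is an $E_6$-parabolic.
\end{proof}

\begin{lemma}\label{constant}
Let $\zeta\in H^1(k(t),E_8)$ be trivial over $k_s(t)$. Suppose that for every closed point $x$ of $\mathbb A^1_k$, the image of $\zeta$ over the completion of $k(t)$ at $x$ comes from the completed local ring. Suppose also that for $i=0,1$, the image of $\zeta$ over $k((t-i))$ comes from a class $\zeta_i\in H^1(k,E_8)$. Then $\zeta_0=\zeta_1$.
\end{lemma}
\begin{proof}
Spread $\zeta$ out to a torsor over a dense open subset of $\mathbb A^1_k\setminus\{0,1\}$. At each missing point, glue in a torsor over the completed local ring. At $i=0,1$ use the constant torsor $\zeta_i$. We obtain a torsor over $\mathbb A^1_k$ with fibres $\zeta_0$ and $\zeta_1$.

Over $k_s$ this torsor is generically trivial. So it reduces to a Borel subgroup over $\mathbb A^1_{k_s}$, and is therefore trivial there. By \S2(e) it is constant.
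\end{proof}

The next result is the heart of the paper.

\begin{proposition}\label{exchange}
Let $A$ be an Albert division algebra, and let $C$ be the octonion algebra with $f_3(C)=f_3(A)$. There is a first Tits construction $J$ with $g_3(J)=g_3(A)$ such that
$$\mathbf T(C,J)\cong\mathbf T(C_s,A).$$
\end{proposition}
\begin{proof}
If $f_3(A)=0$, take $J=A$. So assume that $f_3(A)\ne0$.

\vskip1mm\noindent
{\bf Step 1: normalization.} By Lemma \ref{levi} we may replace $A$ by an isotope. By \S2(a), (\ref{isotope}) and (\ref{move}), we may therefore assume that
$$A=J(B,\sigma,u,\mu),\qquad \sigma\text{ distinguished},\qquad N(u)=1=\mu\bar\mu.$$
By (I1), $n_C=\pi(\sigma_u)$. As this form is not hyperbolic, $K$ is a field and $u\notin k$. By (I2) and (I3), $B$ is a division algebra. Hence $L=k(u)$ is a separable cubic field contained in $H(B,\sigma)$. Put
$$J=J(B,\sigma,1,\mu).$$
By (I1)--(I3), $J$ is a first Tits construction and $g_3(J)=g_3(A)$.

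\vskip1mm\noindent
{\bf Step 2: the family.} In $L(t)$ consider the elements
$$\eta=(1-t)^2-t^2u,\qquad \xi=\eta^3/N(\eta).$$
Then $N(\xi)=1$, and $\sigma_\xi$ is conjugate to $\sigma_\eta$. Over $k(t)$, let $\mathcal A=J(B,\sigma,\xi,\mu)$, and let $\mathcal C$ be the octonion algebra with norm form $\pi(\sigma_{u\eta})$. Set $\zeta=\mathbf T(\mathcal C,\mathcal A)$.

Both $\mathcal C$ and $\mathcal A$ split over $k_s(t)$. We check the other hypotheses of Lemma \ref{constant}.

\vskip1mm\noindent
{\bf Step 3: the points $0$ and $1$.} We have $\eta(0)=1$. So over $k((t))$, the element $\eta$ is a square in $L((t))$, and $\xi=w^2$ with $w\in L((t))$ and $N(w)=1$. By (\ref{move}), $\mathcal A$ becomes $J$. The involution $\sigma_{u\eta}$ is conjugate to $\sigma_u$, so $\mathcal C$ becomes $C$. Thus we may take $\zeta_0=\mathbf T(C,J)$.

We have $\eta(1)=-u$. So over $k((t-1))$, the element $\eta$ is $-u$ times a square, and
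$$\xi=u^3w^2=(uw)\,u\,\sigma(uw)\qquad\text{with } w\in L((t-1)),\ N(w)=1.$$
By (\ref{move}), $\mathcal A$ becomes $A$. The involution $\sigma_{u\eta}$ is conjugate to $\sigma$, which is distinguished, so $\mathcal C$ splits. Thus we may take $\zeta_1=\mathbf T(C_s,A)$.

\vskip1mm\noindent
{\bf Step 4: points where $\eta$ is invertible.} Let $x$ be a closed point of $\mathbb A^1_k$. Let $R$ be its completed local ring, and $F$ the fraction field of $R$. Suppose that $N(\eta)\in R^\times$.

The Albert algebras $\mathcal A_F$ and $J(B,\sigma,u\xi,\mu)_F$ are then defined over $R$. By (I1), the invariant $f_3$ of the second one is $f_3(\mathcal C_F)$. So this class is unramified. Hence the Pfister form $n_{\mathcal C}$ can be written over $F$ with slots in $R^\times$, and $\mathcal C_F$ is defined over $R$. Thus $\zeta_F$ comes from $R$.

\vskip1mm\noindent
{\bf Step 5: the zeros of $N(\eta)$.} Suppose now that $N(\eta)$ vanishes at $x$. Then $x\neq0,1$, and the square $((1-x)/x)^2$ is a simple root in $k(x)$ of the minimal polynomial of $u$. By Hensel's lemma,
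$$L\otimes R=R\times R',\qquad u=(u_1,u'),\qquad\eta=(\varpi,\eta').$$
Here $R'$ is quadratic \'etale over $R$, the element $u_1$ is a square in $R^\times$, the element $\eta'$ is a unit, and $\varpi\neq0$. Since $N(u)=1$, the norm $N_{R'/R}(u')=u_1^{-1}$ is also a square.

The idempotent $e=(1,0)$ of $L\otimes R$ is symmetric and has reduced rank one. So $B\otimes R$ is the endomorphism algebra of the $K\otimes R$-module $V=(B\otimes R)e$. The involution $\sigma$ is adjoint to the unimodular hermitian form $h(y,z)=\sigma(y)z$ on $V$. The decomposition $V=eV\oplus(1-e)V$ is orthogonal, and gives $h=\la1\ra\perp h'$ with $h'$ of rank $2$.

For invertible $a=(a_1,a')$ in $L\otimes F$, the involution $\sigma_a$ is adjoint to a form isometric to
$$h(ay,z)=\la a_1\ra\perp h'(a'y,z).$$
The second summand has determinant $N_{R'/R}(a')\det h'$. Taking $a=\eta$ and $a=u\eta$, we obtain hermitian forms
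$$\la\varpi,b,c\ra\qquad\text{and}\qquad\la\varpi,b',c'\ra$$
with $b,c,b',c'\in R^\times$. Since $N_{R'/R}(u')$ is a square, $bc$ and $b'c'$ agree up to a norm from $K\otimes R$. Put $\gamma=n_K\otimes\la1,bc\ra$. By (\ref{pi}), over $F$ we have
$$\pi(\sigma_\eta)=\gamma\otimes\la1,b\varpi\ra,\qquad n_{\mathcal C}=\pi(\sigma_{u\eta})=\gamma\otimes\la1,b'\varpi\ra.$$

As $\sigma$ is distinguished, $h$ is isotropic over $F$. So $H(B,\sigma)_F$, and with it $\mathcal A_F$, contains a nonzero nilpotent element. By \S2(b) and (I1), we get $\mathcal A_F\cong H_3(C',\la1,-1,1\ra)$ with $n_{C'}=\pi(\sigma_\eta)$. In the Witt ring of $F$,
$$n_{\mathcal C}-n_{C'}=\la\varpi\ra\otimes\bigl(\gamma\otimes\la1,b'\ra-\gamma\otimes\la1,b\ra\bigr).$$
Let $C_1$ and $C_1'$ be the octonion algebras over $R$ with norm forms $\gamma\otimes\la1,b'\ra$ and $\gamma\otimes\la1,b\ra$. Lemma \ref{two} gives
$$\zeta_F=\mathbf T\bigl(C_1,H_3(C_1',\la1,-1,1\ra)\bigr)_F,$$
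and this class comes from $R$.

\vskip1mm
Lemma \ref{constant} now gives $\zeta_0=\zeta_1$, which is the assertion.
\end{proof}

For the converse we have to exclude an anisotropic kernel of type $E_7$.

\begin{lemma}\label{e7}
Let $\mathbf H$ be a twist of the split simply connected group $E_7$ by a class in $H^1(k,E_7)$, and let $V$ be its $56$-dimensional module. If $V\otimes L$ contains a highest weight vector for some cubic field extension $L/k$, then $\mathbf H$ is isotropic.
\end{lemma}
\begin{proof}
Let $\beta$ and $q$ be the invariant symplectic and quartic forms on $V$. Over an algebraic closure, a highest weight vector $e$ has weight $3$ for a cocharacter whose weights $3,1,-1,-3$ have multiplicities $1,27,27,1$. Comparing weights gives
$$q(e+sw)\equiv c\,s^2\beta(e,w)^2\pmod{s^3}.$$
The constant $c$ does not depend on $e$, since the highest weight vectors form one orbit.

Now let $e\in V\otimes L$ be a highest weight vector, with conjugates $e_1,e_2,e_3$ over $k_s$. Put $\beta_{ij}=\beta(e_i,e_j)$. The polynomial $q(\sum x_ie_i)$ has degree at most $2$ in each $x_i$, and the congruence gives the coefficient of each $x_i^2$. Every quartic monomial in three variables is divisible by some $x_i^2$. Therefore
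$$q\Bigl(\sum x_ie_i\Bigr)=c\,(y_1^2+y_2^2+y_3^2-2y_1y_2-2y_2y_3-2y_3y_1),$$
where $y_1=\beta_{23}x_2x_3$, $y_2=\beta_{31}x_3x_1$ and $y_3=\beta_{12}x_1x_2$.

\vskip1mm\noindent
{\bf Claim.} There is a nonzero $v\in V$ with $q(v)=0$.
\vskip1mm
The elements $\beta_{12},\beta_{23},\beta_{31}$ are conjugate up to sign. If they vanish, take any nonzero vector of the form $\mathrm{Tr}_{L/k}(\ell e)$ with $\ell\in L$.

Otherwise choose a nonzero $z\in L$ of trace zero. Its conjugates $z_1,z_2,z_3$ are distinct. Put $\delta=(z_1-z_2)(z_2-z_3)(z_3-z_1)$ and
$$v=\delta\left(\frac{\beta_{23}}{z_1^2}e_1+\frac{\beta_{31}}{z_2^2}e_2+\frac{\beta_{12}}{z_3^2}e_3\right).$$
This vector is Galois invariant, so it lies in $V$. It is nonzero, because $\beta(e_1,v)=\delta\beta_{12}\beta_{31}(z_2^{-2}-z_3^{-2})$ and $z_2\neq\pm z_3$. For this vector, $(y_1,y_2,y_3)$ is proportional to $(z_1^2,z_2^2,z_3^2)$. As $z_1+z_2+z_3=0$, the formula above gives $q(v)=0$. This proves the claim.

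\vskip1mm
The nonzero zeros of $q$ form three geometric orbits, of ranks $1,2,3$ (see \cite{Kr}). In rank $1$, the vector $v$ is a highest weight vector. In rank $2$, its image under the quadratic covariant $V\to\mathrm{Lie}(\mathbf H)$ is a long root element. In rank $3$, its image under the cubic covariant $V\to V$ is a highest weight vector. In each case we obtain a $k$-point on a flag variety of $\mathbf H$ of positive dimension. So $\mathbf H$ is isotropic.
\end{proof}

\begin{proposition}\label{ranktwo}
Let $C$ be an octonion algebra and $J$ a first Tits construction. If $\mathbf G=\mathbf T(C,J)$ is isotropic, then it has an $E_6$-parabolic.
\end{proposition}
\begin{proof}
If $J$ is split, this is Lemma \ref{two}. So let $J$ be a division algebra. By (\ref{rost}), the $3$-primary part of $r(\mathbf G)$ is nonzero.

The class of $\mathbf G$ comes from the Levi subgroup of $E_8$ corresponding to its anisotropic kernel. By Hilbert's Theorem 90 it comes from the derived group of that Levi subgroup, which is split and simply connected. The Rost invariant of a split spin group is $2$-primary. So the kernel is of type $E_6$ or $E_7$.

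Suppose that it is a group $\mathbf H$ of type $E_7$. Choose a cubic subfield $L\subset J$. Then $J_L$ is split by (I2), so $\mathbf G_L$ has an $E_6$-parabolic by Lemma \ref{two}. Hence $\mathbf H_L$ has a parabolic subgroup with Levi subgroup of type $E_6$. This is the stabilizer of a highest weight line in the $56$-dimensional module. By Lemma \ref{e7}, $\mathbf H$ is isotropic, a contradiction.
\end{proof}

\noindent
We are ready for the {\bf Main theorem}.

\begin{theorem}\label{main}
Let $f\in H^3(k,\Z/2)$ and $g\in H^3(k,\Z/3)$ be symbols. The following are equivalent.
\begin{itemize}
\item[\rm(i)] There is an Albert algebra $A$ over $k$ with $f_3(A)=f$ and $g_3(A)=g$.
\item[\rm(ii)] The group $\mathbf G(f,g)$ is isotropic.
\item[\rm(iii)] The group $\mathbf G(f,g)$ has an $E_6$-parabolic.
\end{itemize}
When these hold, the algebras $A$ in {\rm(i)} form one isotopy class. They are the Albert algebras with $\mathbf T(C_s,A)\cong\mathbf G(f,g)$.
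\end{theorem}
\begin{proof}
Proposition \ref{ranktwo} shows that (ii) and (iii) are equivalent.

Assume (iii). By Lemma \ref{levi}, $\mathbf G(f,g)\cong\mathbf T(C_s,A)$ for an Albert algebra $A$, unique up to isotopy. By (\ref{rost}), $f+g=f_3(A)+g_3(A)$. Separating the $2$-primary and $3$-primary parts gives (i).

Now let $A$ be any algebra as in (i). If $g\ne0$, then Proposition \ref{exchange} and (I5) give $\mathbf T(C_s,A)\cong\mathbf G(f,g)$. This proves (iii), and Lemma \ref{levi} then gives the last two assertions.

If $g=0$, then (iii) holds by Lemma \ref{two}. The algebras in (i) are the reduced algebras over the octonion algebra with invariant $f$. They are all isotopic by \S2(b). As we saw above, one of them satisfies $\mathbf T(C_s,A)\cong\mathbf G(f,g)$, so they all do.
\end{proof}

\noindent
{\bf Remark.} We used (I5) only to know that the choice of $J$ does not matter. Without it, the proof shows that $(f,g)$ is realizable if and only if $\mathbf T(C,J)$ is isotropic for some first Tits construction $J$ with $g_3(J)=g$. Theorems \ref{norelation} and \ref{threefold} below do not depend on (I5).

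\section{\bf Groups of type $E_{8,2}^{78}$, Serre's question}
Recall that $f_3(A)$ and $g_3(A)$ are always symbols. So Theorem \ref{main} and Lemma \ref{levi} give a list of the groups studied in \cite{Th}.

\begin{corollary}
The groups over $k$ with Tits index $E_{8,2}^{78}$ are exactly the isotropic groups $\mathbf G(f,g)$ with $g\neq0$. Different pairs $(f,g)$ give non-isomorphic groups.
\end{corollary}

For invertible $v\in A$, the trace form of the isotope $A^{(v)}$ is $T_A(U_vx,y)$. By (I4) it determines $f_5(A^{(v)})$. We obtain the following description of the image of the invariants.

\begin{corollary}\label{image}
A triple $(f,f',g)$ consists of the invariants of an Albert algebra if and only if both of the following hold.
\begin{itemize}
\item[\rm(1)] The classes $f$ and $g$ are symbols, and $\mathbf G(f,g)$ is isotropic.
\item[\rm(2)] Let $A$ be any Albert algebra with $\mathbf T(C_s,A)\cong\mathbf G(f,g)$. Then $f'=f_5(A^{(v)})$ for some invertible $v\in A$.
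\end{itemize}
\end{corollary}

Let $X(f,g)$ be the variety of $E_6$-parabolics of $\mathbf G(f,g)$. It is smooth, projective and geometrically irreducible. By Theorem \ref{main}, for every field extension $F/k$,
\begin{equation}\label{points}
(f,g)\text{ is realizable over }F\iff X(f,g)(F)\ne\emptyset.
\end{equation}
In particular, $k(X(f,g))$ is a generic field for the problem: $(f,g)$ is realizable over $F$ if and only if there is a $k$-place from $k(X(f,g))$ to $F$.

One might hope to replace this geometric condition by the vanishing of some cohomology classes. The next result shows that this is impossible.

\begin{theorem}\label{norelation}
Let $f\in H^3(k,\Z/2)$ and $g\in H^3(k,\Z/3)$ be symbols, and let $f'=f\cup(a)\cup(b)$ with $a,b\in k^\times$. There is a finitely generated regular extension $F/k$ with the following properties.
\begin{itemize}
\item[\rm(1)] Some Albert algebra over $F$ has invariants $(f_F,f'_F,g_F)$.
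\item[\rm(2)] The map $H^n(k,M)\to H^n(F,M)$ is injective for every $n$ and every discrete Galois module $M$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $W$ be a smooth geometrically irreducible $k$-variety with points over finite extensions of coprime degrees. We first check that $k(W)/k$ satisfies (2). A point over $k'$ gives an embedding of $k(W)$ in $k'((t_1))\cdots((t_m))$, and the cohomology of $k'$ injects into that of this field. So a class that dies over $k(W)$ dies over $k'$, and is killed by $[k':k]$. As the degrees are coprime, the class is zero.

Choose $C$ and $J$ as in \S2. By Lemmas \ref{levi} and \ref{two}, the variety $X$ of $E_6$-parabolics of $\mathbf T(C,J)$ has a point over any field that splits $C$ or $J$. There are such fields of degrees dividing $2$ and $3$, respectively. So $F_1=k(X)$ satisfies (2). By Lemma \ref{levi} and (\ref{rost}), there is an Albert algebra $A$ over $F_1$ realizing $(f,g)$.

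Let $A'$ be the reduced Albert algebra over $F_1$ with $f_3(A')=f$ and $f_5(A')=f'$. Let $W$ be the variety of pairs $(v,\varphi)$, where $v\in A$ is invertible and $\varphi$ is a similitude, up to scalars, from the trace form of $A^{(v)}$ to that of $A'$. It is a torsor under a special orthogonal group over an open subset of $A$. So it is smooth and geometrically irreducible.

Over a field splitting $C$, the trace forms of $A$ and $A'$ are isometric by (I4). Over a field that makes $A$ reduced, $A$ is isotopic to $A'$. Hence $W$ has points over extensions of degrees dividing $2$ and $3$, and $F=F_1(W)$ satisfies (2).

Let $(v,\varphi)$ be the generic point of $W$. The trace forms of $A_F^{(v)}$ and $A'_F$ are similar, of odd dimension and of the same determinant. So they are isometric. By (I4), $A_F^{(v)}$ has invariants $(f_F,f'_F,g_F)$.
\end{proof}

Consequently, if a natural Galois cohomology class built from $(f_3,f_5,g_3)$ vanishes for all Albert algebras, then it vanishes for all triples of symbols with $f_3$ dividing $f_5$.

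\section{\bf Local-global principles}
The local situation can be read off from Petersson's classification \cite{P1}. We give a short proof.

\begin{lemma}\label{local}
Let $F$ be a complete discretely valued field with valuation ring $R$ and residue field $\kappa$ of characteristic different from $2$ and $3$. A pair $(f,g)$ of nonzero symbols is realizable over $F$ if and only if $f$ and $g$ are unramified and their specializations are realizable over $\kappa$.
\end{lemma}
\begin{proof}
Albert algebras over $\kappa$ lift to $R$, compatibly with the invariants. So it is enough to show that an Albert algebra $A$ over $F$ with $f_3(A)\ne0$ and $g_3(A)\neq0$ is defined over $R$. Write $A=J(B,\sigma,u,\mu)$ with $N(u)=1=\mu\bar\mu$. Then $K$ is a field and $B$ is a division algebra.

If $K/F$ were ramified, conjugation would act trivially on the $3$-torsion of $\mathrm{Br}(K)$. But it sends $[B]$ to $-[B]$. So $K/F$ is unramified.

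Suppose that $B$ is ramified, and put $\tau=\sigma_u$. The residue algebra of $B$ is a cyclic cubic extension $E$ of the residue field of $K$. Conjugation by any uniformizer $z$ of $B$ induces the same generator $\rho$ of its Galois group. From
$$\tau(zyz^{-1})=\tau(z)^{-1}\tau(y)\tau(z)$$
we get $\tau\rho=\rho^{-1}\tau$ on $E$. So $E/\kappa$ is Galois with group $S_3$.

Lift a generator of $E^\tau$ to a $\tau$-symmetric element of $B$. It generates an unramified cubic field $L\subset H(B,\tau)$ such that $LK/F$ is Galois with group $S_3$. The algebra $LK\otimes_FL\subset B\otimes_FL$ has three primitive idempotents. Only one of them lies in $L\otimes_FL$, so $\tau$ interchanges the other two. Thus $\tau$ becomes adjoint to an isotropic form over $L$. By Springer's theorem $\pi(\tau)$ is hyperbolic, which contradicts $f_3(A)\neq0$.

Hence $B$ is unramified, and its valuation ring is an Azumaya algebra stable under $\sigma$. The elements $u$ and $\mu$ are units. So $A$ is defined over $R$.
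\end{proof}

Gille and Parimala \cite{GP} proved the following. Let $F$ be the function field of a curve over a complete discretely valued field of residue characteristic $p$. Let $X$ be a flag variety of a reductive $F$-group, and assume that $p$ does not divide the order of the automorphism group of the absolute root system. If $X$ has a point over the completion $F_v$ for every discrete valuation $v$ of $F$, then it has an $F$-point.

\begin{theorem}
Let $F$ be the function field of a curve over a complete discretely valued field whose residue characteristic is $0$ or greater than $7$. A pair of symbols $(f,g)$ is realizable over $F$ if and only if, for every discrete valuation $v$ of $F$, one of the following holds.
\begin{itemize}
\item[\rm(1)] One of $f,g$ vanishes over $F_v$.
\item[\rm(2)] Both are unramified at $v$, and their specializations are realizable over the residue field.
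\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{local}, the condition at $v$ says that $(f,g)$ is realizable over $F_v$. The Weyl group of $E_8$ has order $2^{14}\cdot3^5\cdot5^2\cdot7$. So the result follows from (\ref{points}) and the theorem just quoted.
\end{proof}

In dimension three there are obstructions that no valuation trivial on the constants can detect.

\begin{theorem}\label{threefold}
There are a smooth projective complex threefold, with function field $F$, and a pair of symbols $(f,g)$ over $F$ with the following properties. Both symbols vanish over the henselization of $F$ at every nontrivial valuation that is trivial on $\mathbb C$. The pair $(f,g)$ is not realizable over $F$.
\end{theorem}
\begin{proof}
We use as ground field the field $k_0$ of Puiseux series in $q$ over $\mathbb C$, which is abstractly isomorphic to $\mathbb C$. Let $Y$ be the smooth projective curve over $k_0$ given by
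$$w^6=\frac{x}{(x-q)(1-qx)}.$$
The right side has simple zeros at $x=0$ and $x=\infty$. So the divisor of $x$ on $Y$ is divisible by $6$. Let $F=k_0(Y^3)$, and let $x_1,x_2,x_3$ be the pullbacks of $x$ from the three factors. Let $f$ and $g$ be the symbol $(x_1)\cup(x_2)\cup(x_3)$ modulo $2$ and modulo $3$, respectively.

Let $v$ be a nontrivial valuation of $F$ that is trivial on $k_0$. Each $x_i$ is a unit times a sixth power. So over the henselization, $f$ and $g$ come from the residue field. That field has transcendence degree at most $2$ over $k_0$, and hence both classes vanish.

Put $\Omega=\mathbb C(x_1,x_2,x_3)$. Over $\mathbb C(x_1,x_2)((x_3))$ both symbols are ramified. So by Lemma \ref{local}, the pair is not realizable over $\Omega$. By the same lemma it is not realizable over any field $\Omega((q^{1/n}))$. Therefore it is not realizable over the union $\Omega'$ of these fields.

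Finally, $x_i/((x_i-q)(1-qx_i))$ lies in $1+q\Omega[[q]]$, and so is a sixth power in $\Omega'$. Thus $F$ embeds in $\Omega'$ over $k_0(x_1,x_2,x_3)$. It follows that $(f,g)$ is not realizable over $F$.
\end{proof}

\begin{thebibliography}{KMRT}
\bibitem[ACP]{ACP} S. Alsaody, V. Chernousov, A. Pianzola, \emph{On the Tits--Weiss conjecture and the Kneser--Tits conjecture for $E_{7,1}^{78}$ and $E_{8,2}^{78}$}, Forum Math. Sigma 9 (2021).
\bibitem[Ce]{Ce} K. \v Cesnavi\v cius, \emph{Kneser--Tits over fields of cohomological dimension $\le2$}, with an appendix by A. Bouthier and F. Scavia, arXiv:2611.27803.
\bibitem[CLP]{CLP} V. Chernousov, A. Lourdeaux, A. Pianzola, \emph{A characterization of groups of type $F_4$ arising from the first Tits construction}, arXiv:2209.07447.
\bibitem[CT]{CT} J.-L. Colliot-Th\'el\`ene, \emph{Exposant et indice d'alg\`ebres simples centrales non ramifi\'ees}, with an appendix by O. Gabber, Enseign. Math. 48 (2002).
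\bibitem[G]{G} P. Gille, \emph{Cohomologie galoisienne des groupes quasi-d\'eploy\'es sur des corps de dimension cohomologique $\le2$}, Compositio Math. 125 (2001).
\bibitem[GHZ]{GHZ} N. Geldhauser, A. Henke, M. Zhykhovich, \emph{Motives, cohomological invariants and the Freudenthal magic square}, arXiv:2603.10617.
\bibitem[GMS]{GMS} S. Garibaldi, A. Merkurjev, J.-P. Serre, \emph{Cohomological invariants in Galois cohomology}, Amer. Math. Soc., 2003.
\bibitem[GP]{GP} P. Gille, R. Parimala, \emph{A local-global principle for twisted flag varieties}, arXiv:2301.07572.
\bibitem[GPe]{GPe} S. Garibaldi, H. P. Petersson, \emph{Groups of outer type $E_6$ with trivial Tits algebras}, Transform. Groups 12 (2007).
\bibitem[GPR]{GPR} S. Garibaldi, H. P. Petersson, M. L. Racine, \emph{Albert algebras over commutative rings}, Cambridge Univ. Press, 2024.
\bibitem[GPS]{GPS} S. Garibaldi, V. Petrov, N. Semenov, \emph{Shells of twisted flag varieties and the Rost invariant}, Duke Math. J. 165 (2016).
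\bibitem[GS]{GS} S. Garibaldi, N. Semenov, \emph{Degree 5 invariant of $E_8$}, Int. Math. Res. Not. (2010).
\bibitem[HKRT]{HKRT} D. Haile, M.-A. Knus, M. Rost, J.-P. Tignol, \emph{Algebras of odd degree with involution, trace forms and dihedral extensions}, Israel J. Math. 96 (1996).
\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.
\bibitem[Kr]{Kr} S. Krutelevich, \emph{Jordan algebras, exceptional groups, and Bhargava composition}, J. Algebra 314 (2007).
\bibitem[P1]{P1} H. P. Petersson, \emph{Exceptional Jordan division algebras over a field with a discrete valuation}, J. Reine Angew. Math. 274/275 (1975).
\bibitem[P2]{P2} H. P. Petersson, \emph{A survey on Albert algebras}, Transform. Groups 24 (2019).
\bibitem[Ro]{Ro} M. Rost, \emph{A (mod 3) invariant for exceptional Jordan algebras}, C. R. Acad. Sci. Paris 313 (1991).
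\bibitem[RR]{RR} M. S. Raghunathan, A. Ramanathan, \emph{Principal bundles on the affine line}, Proc. Indian Acad. Sci. Math. Sci. 93 (1984).
\bibitem[Se]{Se} J.-P. Serre, \emph{Cohomologie galoisienne: progr\`es et probl\`emes}, S\'eminaire Bourbaki, exp. 783, Ast\'erisque 227 (1995).
\bibitem[T1]{T1} J. Tits, \emph{Alg\`ebres alternatives, alg\`ebres de Jordan et alg\`ebres de Lie exceptionnelles I}, Indag. Math. 28 (1966).
\bibitem[T2]{T2} J. Tits, \emph{Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. 9 (1966).
\bibitem[T3]{T3} J. Tits, \emph{Strongly inner anisotropic forms of simple algebraic groups}, J. Algebra 131 (1990).
\bibitem[Th]{Th} M. Thakur, \emph{Albert algebras and the Tits--Weiss conjecture}, arXiv preprint, November 2019.
\bibitem[TW]{TW} J. Tits, R. M. Weiss, \emph{Moufang polygons}, Springer, 2002.
\end{thebibliography}
\end{document}
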